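\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thm-restate,hyperref}
\usepackage[nameinlink,capitalize]{cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Tight Bounds for Integer-Weighted Shortest-Paths Preservers of DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{shortest-paths preserver} assigns new weights to the edges of a graph so that every shortest path under the new weights is also shortest under the old ones. Bernstein, Bodwin, and Wein [ITCS'24] asked whether every DAG has such a preserver with small \emph{integer} weights. Wang and Wein recently showed that weights $2^{\Omega(n)}$ can be necessary.

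We show that the correct bound is $2^{\Theta(n^2)}$. The lower bound holds for 3-layered DAGs and for every finite stretch. If the middle layer is limited to $k\ge3$ vertices, the correct bound is $2^{\Theta(nk)}$.

More generally, we determine the answer for every edge density and every stretch, up to a constant factor in the exponent. For DAGs with $n$ vertices and $m\ge n$ edges, and stretch $1+\eps$, it is $\sigma^{\Theta(m)}$, where $\sigma=\max\{2,\min\{n^2/m,\log(1/\eps)\}\}$. As a by-product, we improve the $2^{\Omega(n)}$ aspect ratio lower bounds for general directed and undirected graphs to the optimal $2^{\Omega(n^2)}$.
\end{abstract}

\section{Introduction}

How large must integer edge weights be in order to express the shortest path structure of a graph? We study this question in the framework of Bernstein, Bodwin, and Wein~\cite{BBW}. Throughout, graphs have positive weights and no parallel edges, logarithms are base 2, and all implicit constants are absolute.

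\begin{definition}[$\alpha$-stretch shortest-paths preserver]
Let $G=(V,E,w)$ and $\alpha\ge1$. A weighting $w':E\to\R_{>0}$ is an \emph{$\alpha$-stretch preserver} of $G$ if, for all $u,v$, every $w'$-shortest path $\pi$ from $u$ to $v$ has $w(\pi)\le\alpha\cdot\dist_G(u,v)$. For $\alpha=1$ we call it an \emph{exact} preserver.
\end{definition}

\begin{definition}[Worst-case integer weight]
$W(n,m,\alpha)$ is the least $W$ such that every DAG with at most $n$ vertices and at most $m$ edges has an $\alpha$-stretch preserver with weights in $\{1,\dots,W\}$.
\end{definition}

\subsection{Motivation}

Scaling and bucketing algorithms for shortest paths often pay for the number of bits in the edge weights. The quantity $\log W(n,m,\alpha)$ is the number of bits that remain, in the worst case, after the best possible reweighting. It therefore measures what any reweighting step can offer such algorithms, and how much sparsity or approximation can help.

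\subsection{Known Results}

Bernstein, Bodwin, and Wein~\cite{BBW} studied the \emph{aspect ratio} of a preserver, which is its largest weight divided by its smallest. They showed that $O(n)$ suffices for DAGs, while general directed and undirected graphs can require $2^{\Omega(n)}$. They asked whether DAGs also have preservers with polynomially bounded integer weights, possibly with stretch.

Wang and Wein~\cite{WW} showed that they do not. For each $\alpha\ge1$, they constructed 3-layered DAGs with 3 middle vertices that require integer weights $2^{\Omega(n)}$. (A DAG is \emph{3-layered} if $V=V_1\cup V_2\cup V_3$ and every edge goes from some $V_i$ to $V_{i+1}$.) They also showed that linear weights suffice when $|V_2|=2$. To our knowledge, theirs is the best previous lower bound.

For upper bounds, Cramer's rule applied to the obvious linear program gives $n^{O(m)}$. Cizma and Linial~\cite{CL} describe undirected systems of unique shortest paths by a linear program with $O(n^2)$ variables and at most three variables per constraint, and the same rule applied to their program gives $2^{O(n^2)}$. Minimizing the integer weights for a given instance is hard to approximate~\cite{Bley}.

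\subsection{Our Results}

Our main result determines $\log W$ up to a constant factor.

\begin{restatable}[Tight bound for every density and stretch]{theorem}{mainthm}\label{thm:main}
Let $n$ be sufficiently large, $n\le m\le\binom n2$, and $\eps\ge0$. Then
\[
W(n,m,1+\eps)=\sigma^{\Theta(m)},\qquad\text{where }\ \sigma=\max\Big\{2,\ \min\Big\{\frac{n^2}{m},\ \log\frac1\eps\Big\}\Big\}
\]
and $\log(1/0)=\infty$.
\end{restatable}

In particular, the worst case over all $n$-vertex DAGs is $2^{\Theta(n^2)}$, whatever the stretch. For DAGs with $O(n)$ edges, it is $2^{\Theta(n\log n)}$ in the exact version and $2^{\Theta(n)}$ for any fixed stretch greater than 1.

As in~\cite{WW}, our lower bounds apply to a relaxation of integrality. A preserver $w'$ is \emph{gap-1} if every path that is not $w'$-shortest exceeds the $w'$-distance between its endpoints by at least 1. The bound $2^{\Omega(n^2)}$ needs only three layers.

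\begin{restatable}[Lower bound for 3-layered DAGs]{theorem}{layerthm}\label{thm:layer}
Let $n$ be sufficiently large, $3\le k\le n$, $n\le m\le nk$, and $\alpha\ge1$. There is a 3-layered DAG with at most $n$ vertices, at most $m$ edges, and $|V_2|\le k$, for which every $\alpha$-stretch gap-1 preserver has maximum weight $2^{\Omega(m)}$.
\end{restatable}

The lower bound of~\cite{WW} is the case $k=3$. Our matching upper bounds do not require acyclicity.

\begin{restatable}[Upper bounds]{theorem}{upperthm}\label{thm:upper}
Every directed graph with $n$ vertices and $m\ge1$ edges has
\begin{enumerate}
\item[(a)] an exact preserver with integer weights at most $(2n^2/m)^{O(m)}$, and at most $2^{O(m)}\le 2^{O(n|V_2|)}$ if the graph is 3-layered;
\item[(b)] for each $0<\eps\le1/4$, a $(1+\eps)$-stretch preserver with integer weights at most $(\log(1/\eps))^{O(m)}$.
\end{enumerate}
\end{restatable}

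Finally, a small addition to the 3-layered construction settles the aspect ratio problem for general graphs.

\begin{restatable}[Tight bound for aspect ratio]{theorem}{aspectthm}\label{thm:aspect}
The worst-case aspect ratio needed by $\alpha$-stretch preservers of $n$-vertex directed graphs is $2^{\Theta(n^2)}$, for every $\alpha\ge1$. The same holds for exact preservers of undirected graphs.
\end{restatable}

\subsection{Our Techniques}

The construction of~\cite{WW} is a sequence of stages, each of which doubles a certain difference of weights. Every stage uses new vertices, so there are only $O(n)$ stages. Our first step is to make stages consume edges instead. We build a long sparse DAG, called a tower, and then fold it onto few vertices.

\begin{definition}[Tower]
An \emph{$\alpha$-tower} of width $L$ and height $M$ is a weighted DAG in which each vertex $v$ has a \emph{time} $\tau(v)\in\{0,\dots,M\}$ and a \emph{layer} in $\{-1,0,\dots,L-1\}$, such that
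\begin{itemize}
\item at most $L$ vertices have any given time;
\item every edge goes to a higher layer, and the times of its endpoints differ by at most 2;
\item for some $R>\alpha L$, every edge $(u,v)$ has weight in $[R^{\tau(v)-2},R^{\tau(v)+2}]$.
\end{itemize}
\end{definition}

\begin{restatable}[Folding]{theorem}{foldthm}\label{thm:fold}
Let $\Gamma$ be an $\alpha$-tower of width $L$ and height $M$, and let $K\ge4L$ be an integer. By merging vertices within layers, we can obtain a DAG $\bar\Gamma$ such that
\begin{itemize}
\item no two edges become parallel, so the edge sets of $\Gamma$ and $\bar\Gamma$ can be identified;
\item $\bar\Gamma$ has $O(L^4(K+M/K))$ vertices, at most $5L^2K$ of which are in layer $0$;
\item every $\alpha$-stretch preserver of $\bar\Gamma$ is one of $\Gamma$, and likewise for gap-1 preservers.
\end{itemize}
\end{restatable}

Folding a tower of doubling stages gives \cref{thm:layer}. For \cref{thm:main} we need stages that use $O(s)$ edges and multiply by $s^{\Omega(s)}$. This is a shortest-paths analogue of the lower bounds on weights of threshold gates due to H\aa stad~\cite{Has} and Alon and V\~u~\cite{AV}. The difficulty is that we cannot sum arbitrary sets of weights, but only those that form shortest paths. We isolate this difficulty in the following model.

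\begin{definition}[Path program]
A \emph{path program} consists of a DAG $F$ with positive integer weights and a list of equations $x(P)=x(Q)$ in an unknown $x\in\R^{E(F)}$. Here $P$ and $Q$ are unique shortest paths of $F$, possibly single vertices, and $x(P)=\sum_{e\in P}x(e)$. The program has \emph{size} $s$ if its weights and its numbers of vertices, edges and equations are all at most $s$. It has \emph{gain} $A\ge1$ if there are unique shortest paths $P_{\rm in},P_{\rm out}$ such that every solution has $x(P_{\rm out})=A\,x(P_{\rm in})$ and some solution has $x(P_{\rm in})\ne0$.
\end{definition}

\begin{restatable}[Reduction from path programs]{theorem}{redthm}\label{thm:red}
There is a constant $C$ such that the following holds for all sufficiently large $s$. Given a path program of size $s$ and gain $A$, an integer $M\ge1$, and $0\le\eps\le s^{-Cs}$, there is a $(1+\eps)$-tower of width $O(s)$ and height $M$, with $O(sM)$ edges, for which every $(1+\eps)$-stretch gap-1 preserver has maximum weight at least $A^M$.
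\end{restatable}

\begin{restatable}[Path programs with large gain]{theorem}{gainthm}\label{thm:gain}
For all sufficiently large $s$, there is a path program of size $s$ and gain $s^{\Omega(s)}$.
\end{restatable}

To prove \cref{thm:gain}, we find a system of unique shortest paths whose incidence matrix has a large minor. A lattice argument then converts this determinant into a large ratio between two variables.

\Cref{sec:fold,sec:layer} treat folding and the 3-layered bound. \Cref{sec:red} gives the reduction, and \cref{sec:gain} constructs the path programs and deduces the lower bound of \cref{thm:main}. The upper bounds are in \cref{sec:upper}, and the aspect ratio bound is in \cref{sec:aspect}.

\section{Folding a Tower}\label{sec:fold}

This section proves the following theorem.
\foldthm*

\subsection{Construction}

Give the vertices of each time distinct labels from $\{1,\dots,L\}$. Merge $u$ and $u'$ if they have the same label and the same layer $\ell$, and
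\begin{itemize}
\item $\tau(u)\equiv\tau(u')\pmod{5L(K-\ell)}$;
\item if $\ell\ne0$, then also $\lfloor L\tau(u)/K^2\rfloor=\lfloor L\tau(u')/K^2\rfloor$.
\end{itemize}
Write $\bar u$ for the class of $u$. Edges keep their weights and still go to higher layers, so $\bar\Gamma$ is a DAG. Layer $0$ has at most $L\cdot5LK$ classes. Each other layer has at most $L\cdot5L(K+1)(1+LM/K^2)$ classes. This gives the claimed vertex counts.

\subsection{Intuition Behind the Construction}

Each layer is wound around a circle, and the circumferences differ slightly. A path in $\bar\Gamma$ can jump in time by whole turns at any vertex. Because the circumferences differ, a path that jumps can return to its starting time only if it visits the far future, where edges are too heavy. A similar averaging argument underlies the convexity constructions of unique paths in~\cite{Hesse,CE}.

\subsection{Analysis}

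\begin{lemma}\label{lem:lift}
$\bar\Gamma$ has no parallel edges. If $u$ reaches $v$ in $\Gamma$, then every path from $\bar u$ to $\bar v$ of weight at most $\alpha\cdot\dist_\Gamma(u,v)$ is the image of a path from $u$ to $v$.
\end{lemma}

\begin{proof}
Let $u$ reach $v$, and take any path from $\bar u$ to $\bar v$. Write its edges, viewed in $\Gamma$, as $e_i=(u_{i-1},v_i)$ for $1\le i\le r$, and put $v_0=u$ and $u_r=v$. For $0\le i\le r$, the vertices $v_i$ and $u_i$ are merged. Let $\ell_i$ be their layer, so that $\ell_0<\dots<\ell_r$, and write
\[
\tau(u_i)-\tau(v_i)=5L(K-\ell_i)c_i,\qquad c_i\in\Z.
\]
Paths have at most $L$ edges. Hence $|\tau(v)-\tau(u)|\le2L$, and the edges $e_i$ change the time by at most $2L$ in total. It follows that $5L\,|\sum_i(K-\ell_i)c_i|\le4L$, so $K\sum_ic_i=\sum_i\ell_ic_i$.

If $\ell_i\ne0$, then $|\tau(u_i)-\tau(v_i)|<K^2/L$. Since $K-\ell_i\ge K/2$, this gives $|c_i|<2K/(5L^2)$. As $\sum_i|\ell_i|\le L^2$, we get $\sum_i|\ell_ic_i|<K/2$. Therefore $\sum_ic_i=\sum_i\ell_ic_i=0$. Setting $C_i=c_0+\dots+c_{i-1}$, we obtain
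\begin{equation}\label{eq:avg}
\sum_{i=1}^rC_i(\ell_i-\ell_{i-1})=\sum_{j=0}^rc_j(\ell_r-\ell_j)=0.
\end{equation}

If all $C_i$ vanish, then so do all $c_i$. Then $u_i=v_i$ for all $i$, and the edges form a path from $u$ to $v$ in $\Gamma$. By \eqref{eq:avg} this always happens when $r=1$, so there are no parallel edges.

Otherwise \eqref{eq:avg} shows that some $C_i\ge1$. For this $i$,
\[
\tau(v_i)-\tau(u)\ge5L(KC_i-K/2)-2L\ge2L+5.
\]
Hence $w(e_i)\ge R^{\tau(u)+2L+3}>\alpha L R^{\tau(u)+2L+2}\ge\alpha\cdot\dist_\Gamma(u,v)$.
\end{proof}

Now let $w'$ be an $\alpha$-stretch preserver of $\bar\Gamma$, and let $u$ reach $v$ in $\Gamma$. A $w'$-shortest path from $\bar u$ to $\bar v$ has original weight at most $\alpha\cdot\dist_{\bar\Gamma}(\bar u,\bar v)\le\alpha\cdot\dist_\Gamma(u,v)$. By \cref{lem:lift}, it comes from a path from $u$ to $v$. So the $w'$-shortest paths for this pair are the same in both graphs, and the stretch and gap conditions pass to $\Gamma$. This proves \cref{thm:fold}.

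\section{Lower Bound for 3-Layered DAGs}\label{sec:layer}

We now apply folding to a tower of constant width.
\layerthm*

We use a device from~\cite{WW}, stated here for general DAGs. Suppose that $u$ has unique shortest paths $P$ to $z$ and $P'$ to $z'$. Let $h_{zz'}(u)$ be the weight of $P$ minus the weight of $P'$. We regard this as a linear form in the edge weights, with $P$ and $P'$ fixed.

A \emph{comparator} for the inequality $h_{zz'}(u)<h_{zz'}(v)$ is a new sink $t$ with edges $(z,t)$ and $(z',t)$. Its weights must be such that $u$ and $v$ each have only one $\alpha$-approximate shortest path to $t$, ending in $(z,t)$ and $(z',t)$ respectively. Under any $\alpha$-stretch preserver $w'$, these two paths are uniquely shortest, and so
\begin{equation}\label{eq:comp}
h_{zz'}(u)<w'(z',t)-w'(z,t)<h_{zz'}(v).
\end{equation}
If $w'$ is gap-1, the outer terms differ by at least 2.

\subsection{Construction}

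Each stage is the doubling gadget of~\cite{WW}, with the exponents used there for odd levels. The change is that every stage moves on to a new middle vertex.

Let $\beta=3\alpha$. Each edge $e$ has weight $\beta^{p(e)}$. The middle vertices are $z_0,\dots,z_{M+2}$. Stage $\tau\in\{0,\dots,M\}$ has four sources, each with edges to $z_\tau,z_{\tau+1},z_{\tau+2}$. The exponents of these three edges are $10\tau$ plus
\[
a_\tau:(0,2,6),\qquad b_\tau:(2,0,8),\qquad c_\tau:(0,2,0),\qquad d_\tau:(2,0,4).
\]
We add a comparator for each inequality $h_{zz'}(u)<h_{zz'}(v)$ in the table below. The table also records $\mu=\max\{p(u,z),p(v,z')\}$ and $\nu=\max\{p(u,z'),p(v,z)\}$.
\[
\begin{array}{c|c|l|c|c}
\text{stage}&(z,z')&(u,v)&\mu-10\tau&\nu-10\tau\\\hline
\tau=0&(z_1,z_2)&(b_0,c_0)&0&8\\
\tau\ge1&(z_\tau,z_{\tau+1})&(a_\tau,b_{\tau-1}),\ (c_\tau,b_{\tau-1})&0&2\\
\tau\ge1&(z_\tau,z_{\tau+1})&(c_{\tau-1},b_\tau),\ (c_{\tau-1},d_\tau)&0&2\\
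\tau\ge1&(z_\tau,z_{\tau+2})&(b_\tau,a_\tau)&6&8\\
\tau\ge1&(z_\tau,z_{\tau+2})&(d_\tau,c_\tau)&2&4\\
\tau\ge1&(z_{\tau+1},z_{\tau+2})&(a_\tau,d_\tau)&4&6
\end{array}
\]
If $\nu=p(u,z')$, set $p(z,t)=\mu+1$ and $p(z',t)=\mu$. Otherwise exchange these two values. Call the resulting DAG $\Gamma$.

\subsection{Analysis}

We first check that the new sinks are comparators. In every row, $\nu\ge\mu+2$. Suppose $\nu=p(u,z')$; the other case is symmetric. From $u$ to $t$, the largest exponent is $\mu+1$ via $z$ and at least $\mu+2$ via $z'$. From $v$ to $t$, it is $\mu$ via $z'$ and at least $\mu+1$ via $z$. This suffices because $\alpha\cdot2\beta^j<\beta^{j+1}$.

\begin{lemma}\label{lem:double}
Let $D_\tau=h_{z_{\tau+1}z_{\tau+2}}(c_\tau)-h_{z_{\tau+1}z_{\tau+2}}(b_\tau)$. Under any weighting that satisfies the inequalities in the table, $D_\tau>2D_{\tau-1}$ for $1\le\tau\le M$.
\end{lemma}

\begin{proof}
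This is the calculation from~\cite{WW}. Put $f=h_{z_\tau z_{\tau+1}}$ and $g=h_{z_{\tau+1}z_{\tau+2}}$, so that $D_{\tau-1}=f(c_{\tau-1})-f(b_{\tau-1})$. The second and third rows give
\[
f(b_\tau)-f(a_\tau)>D_{\tau-1},\qquad f(d_\tau)-f(c_\tau)>D_{\tau-1}.
\]
Since $h_{z_\tau z_{\tau+2}}=f+g$, the next two rows give
\[
g(a_\tau)-g(b_\tau)>D_{\tau-1},\qquad g(c_\tau)-g(d_\tau)>D_{\tau-1}.
\]
Add these two inequalities to $g(d_\tau)-g(a_\tau)>0$, which is the last row.
\end{proof}

An $\alpha$-stretch gap-1 preserver $w'$ has $D_0\ge2$ by \eqref{eq:comp}, and $D_M\le2\max_ew'(e)$. So its maximum weight is at least $2^M$.

Give time $\tau$ to $z_\tau$ and to the sources and sinks of stage $\tau$, and number the layers $-1,0,1$. With $R=\beta^{10}$, the edges of stage $\tau$ have weights in $[R^\tau,R^{\tau+1}]$. Thus $\Gamma$ is an $\alpha$-tower of width $12$ and height $M+2$, with $O(M)$ edges.

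Take $K=\lfloor c'k\rfloor$ and $M=\lfloor cm\rfloor$, where $c'$ is a small constant and $c$ is small in terms of $c'$. Then $\Gamma$ has at most $m$ edges.
\begin{itemize}
\item If $K\ge48$, apply \cref{thm:fold}. The result has at most $720K\le k$ middle vertices and $O(K+M/K)\le n$ vertices in total.
\item Otherwise $k=O(1)$, and $\Gamma$ already has at most $n$ vertices. Merge the $z_\tau$ according to $\tau\bmod3$. This creates no parallel edges. Each of the two sources of a comparator keeps exactly the same two paths to its sink, so \eqref{eq:comp} still holds.
\end{itemize}
In both cases the maximum weight is at least $2^M=2^{\Omega(m)}$, which proves \cref{thm:layer}.

\section{Reduction from Path Programs to Shortest-Paths Preservers}\label{sec:red}

Next we turn a path program into a stage of a tower.
\redthm*

The weights of $F$ need not solve the program. We therefore take two copies of $F$ and encode $x$ as their difference. Also, comparators enforce only strict inequalities. We therefore replace each equation by whichever strict inequality increases the output, as in the passage from ill-conditioned matrices to threshold gates in~\cite{AV}.

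\subsection{Construction}

\paragraph{One stage.}
The DAG $J$ contains two copies $F^+,F^-$ of $F$ and two new vertices $z,z'$. Every vertex of $F^\pm$ has an edge to $z$. A \emph{probe} at a vertex $a$ of $F^\pm$ is a new source with edges to $a$ and $z'$. Add a probe $o$ at an arbitrary vertex. For each path $P$ named in the program, including $P_{\rm in}$ and $P_{\rm out}$, add probes $u_P^\pm$ and $v_P^\pm$ at the first and last vertex of its copy $P^\pm$. Write $u_{\rm in}=u^-_{P_{\rm in}}$ and $u_{\rm out}=u^-_{P_{\rm out}}$.

Define initial weights $w_0$ as follows. The edges of $F^\pm$ keep their weights $w_F$. Edges into $z$ have weight 1, and edges into $z'$ have weight 2. The remaining edge of a probe has weight $1+w_F(P)$ for $v_P^\pm$, and weight 1 otherwise.

The unique shortest path from a probe at $a$ to $z$ uses the edge $(a,z)$. So $h:=h_{zz'}$ is defined on all probes. For an arbitrary $w\in\R^{E(J)}$ and an edge $(a,b)$ of $F^\pm$, put $\tilde w(a,b)=w(a,b)+w(b,z)-w(a,z)$. Consider the following linear equations in $w$:
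\begin{align}
h(v_P^\pm)&=h(u_P^\pm)+\tilde w(P^\pm)&&\text{for each named path }P,\label{eq:e1}\\
h(u_P^+)&=h(o),\quad h(v_P^+)=h(v_P^-)&&\text{for each named path }P,\label{eq:e2}\\
h(u_P^-)&=h(u_Q^-)&&\text{for each equation }x(P)=x(Q).\label{eq:e3}
\end{align}
They all hold at $w_0$. If $b$ is the last vertex of $P^\pm$, then \eqref{eq:e1} simplifies to $h_{bz'}(v_P^\pm)=h_{bz'}(u_P^\pm)$. Thus each equation says that a form $h_{az'}(v)-h_{az'}(u)$ vanishes, for some vertex $a$ and probes $u,v$. Call a form of this shape a \emph{comparison}.

\begin{lemma}\label{lem:stage}
There are comparisons $f_1,\dots,f_r$ with $r=O(s)$, and positive integer weights $w_1\le s^{O(s)}$ on $J$, such that
\begin{enumerate}
\item[(i)] all unique shortest paths under $w_0$ remain uniquely shortest under $w_1$;
\item[(ii)] under $w_1$, all $f_i$ are positive and $h(o)<0<h(u_{\rm in})$;
\item[(iii)] whenever all $f_i$ are positive, $h(u_{\rm out})-h(o)\ge A\,(h(u_{\rm in})-h(o))$.
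\end{enumerate}
\end{lemma}

\begin{proof}
Put $x(e)=\tilde w(e^+)-\tilde w(e^-)$ for $e\in E(F)$. Equations \eqref{eq:e1} and \eqref{eq:e2} give $h(u_P^-)-h(o)=x(P)$, and then \eqref{eq:e3} says that $x$ solves the program. Conversely, every solution $x$, together with any value of $h(o)$, arises from a solution $w$ of \eqref{eq:e1}--\eqref{eq:e3}. This is because the value of $h$ at each probe can be set freely using its edge to $z'$.

Let $f_1,\dots,f_r$ be a maximal linearly independent subset of the comparisons in \eqref{eq:e1}--\eqref{eq:e3}. The form
\[
h(u_{\rm out})-h(o)-A\,(h(u_{\rm in})-h(o))
\]
vanishes on their common kernel, so it equals $\sum_i\gamma_if_i$ for some reals $\gamma_i$. The negative of a comparison is a comparison, so we may assume that all $\gamma_i\ge0$. This gives (iii).

On the common kernel, the pair $(h(o),h(u_{\rm in}))$ takes every value in $\R^2$. Hence the forms $f_1,\dots,f_r,-h(o),h(u_{\rm in})$ are linearly independent. They have $O(s)$ variables and bounded integer coefficients. By Cramer's rule, they are all positive at some integer vector $\xi$ with $\|\xi\|_1\le s^{O(s)}$. They all vanish at $w_0$, so $w_1=(\|\xi\|_1+1)w_0+\xi$ satisfies (ii). Since $w_0$ is positive and integral, $w_1$ is positive and satisfies (i).
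\end{proof}

\paragraph{The tower.}
Fix an integer $\rho=s^{O(s)}$ larger than both $s^2$ and the total $w_1$-weight of $J$. Choose $C$ so that $s^{-Cs}<1/(12\rho^2)$. The tower has the following parts.
\begin{itemize}
\item For $0\le\tau\le M$, a \emph{port} with vertices $b_\tau,c_\tau,y_\tau,y'_\tau$. The edges $(b_\tau,y_\tau)$ and $(c_\tau,y'_\tau)$ have weight $\rho^{2\tau}$. The edges $(b_\tau,y'_\tau)$ and $(c_\tau,y_\tau)$ have weight $2\rho^{2\tau}$.
\item For $1\le\tau\le M$, a copy $J_\tau$ of $J$ with weights $\rho^{2\tau-1}w_1$. Its vertex $z$ receives edges from $y_{\tau-1}$ and $y_\tau$, and its vertex $z'$ receives edges from $y'_{\tau-1}$ and $y'_\tau$. These four edges have weight $\rho^{2\tau}$.
\item For each $J_\tau$, comparators for $f_1>0,\dots,f_r>0$ and for
\begin{equation}\label{eq:link}
h(o)<h(b_{\tau-1}),\quad h(c_{\tau-1})<h(u_{\rm in}),\quad h(b_\tau)<h(o),\quad h(u_{\rm out})<h(c_\tau),
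\end{equation}
where $h$ and the probes are those of $J_\tau$. For $J_1$ we also add one for $h(b_0)<h(c_0)$.
\end{itemize}
The sink $t$ for an inequality $h_{az'}(u)<h_{az'}(v)$ of $J_\tau$ has $w(a,t)=2\rho^{2\tau}$ and $w(z',t)=2\rho^{2\tau}+\theta$, where $\theta$ is the average of the two sides of the inequality.

\subsection{Analysis}

All the listed inequalities hold under the given weights. Indeed, $h(b_j)=-\rho^{2j}$ and $h(c_j)=\rho^{2j}$ for $j\in\{\tau-1,\tau\}$. \Cref{lem:stage}(ii) gives $f_i>0$, $h(o)\le-\rho^{2\tau-1}$ and $h(u_{\rm in})\ge\rho^{2\tau-1}$. Finally, $|h|<\rho^{2\tau}$ on all probes. Both sides of each inequality lie in $[-\rho^{2\tau},\rho^{2\tau}]$, so the sink edges have weights in $[\rho^{2\tau},3\rho^{2\tau}]$. By the choice of $\theta$, the two intended paths to each sink are uniquely shortest.

Give time $\tau$ to port $\tau$, to $J_\tau$, and to the sinks added for $J_\tau$. The weight of any path ending at time $\tau$ is a multiple of $\rho^{2\tau-2}/2$ and is at most $6\rho^{2\tau}$. Two different such weights have ratio at least $1+1/(12\rho^2)>1+\eps$. Hence the sinks are comparators for stretch $1+\eps$.

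Put the port vertices in layers $-1$ and $0$, the vertices of each $J_\tau$ in the following layers in a fixed topological order, and the sinks last. With $R=\rho^2$, this is a $(1+\eps)$-tower of width $O(s)$ and height $M$, with $O(sM)$ edges.

Let $w'$ be a $(1+\eps)$-stretch gap-1 preserver, and put
\[
D_j=w'(c_j,y_j)-w'(c_j,y'_j)-w'(b_j,y_j)+w'(b_j,y'_j).
\]
Evaluate the form $h$ of $J_\tau$ at $w'$. The edges that join the ports to $J_\tau$ cancel, so $h(c_j)-h(b_j)=D_j$ for $j\in\{\tau-1,\tau\}$. By \eqref{eq:link} and \cref{lem:stage}(iii),
\[
D_\tau>h(u_{\rm out})-h(o)\ge A\,(h(u_{\rm in})-h(o))>AD_{\tau-1}.
\]
Since $D_0\ge2$ and $D_M\le2\max_ew'(e)$, \cref{thm:red} follows.

\section{Lower Bound for Path Programs}\label{sec:gain}

The last ingredient of the lower bound is the following theorem.
\gainthm*

We first show how it is used.

\begin{proof}[Proof of the lower bound in \cref{thm:main}]
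If $\sigma$ is below a large constant, use \cref{thm:layer} with $k=n$. Otherwise $\sigma\le n^2/m\le m$ and $\eps\le2^{-\sigma}$. Put $s=\lfloor\sigma^{1/11}\rfloor$, so that $\eps\le s^{-Cs}$. By \cref{thm:red,thm:gain}, there is a $(1+\eps)$-tower of width $L=O(s)$ and height $M=\Theta(m/s)$, with at most $m$ edges, that requires maximum weight $s^{\Omega(sM)}=\sigma^{\Omega(m)}$. Fold it with $K=\max\{4L,\lceil\sqrt M\rceil\}$. The resulting DAG has $O(s^5\sqrt m)\le\sqrt{\sigma m}\le n$ vertices.
\end{proof}

\subsection{Construction}

\paragraph{Arithmetic.}
We assemble the program from disjoint components. An isolated edge serves as a variable, and a single vertex serves as the constant 0. A two-edge path has subpaths with values $x$, $y$ and $x+y$. So an addition or subtraction costs size $O(1)$, and a multiplication by an integer $N$ costs $O(\log N)$.

A linear form in $N$ variables with integer coefficients of absolute value $N^{O(1)}$ costs only $O(N)$, by Yao's method~\cite{Yao}. To see this, split the coefficients by sign and into $O(1)$ base-$N$ digits, so that they lie in $\{0,\dots,N-1\}$. The form is then $S_1+\dots+S_{N-1}$, where $S_j$ is the sum of the variables with coefficient at least $j$. Computing $S_{N-1},\dots,S_1$ in turn takes at most $N$ additions.

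\paragraph{A cheap matrix with large determinant.}
The graph in the next lemma is a weighted form of Hesse's alternation product~\cite{Hesse}. The second moment estimate is familiar from trace bounds in discrepancy theory, which were applied to shortest paths in~\cite{Disc}.

\begin{lemma}\label{lem:det}
For each large integer $q$, there is a $d\times d$ zero-one matrix $B$ with $q^6/6\le d\le q^6$ and $|\det B|\ge d^{\Omega(d)}$, such that the relation $x'=Bx$ can be imposed at cost $O(d)$.
\end{lemma}

\begin{proof}
Take vertices $(j,a,b)$ with $0\le j\le2q$ and $a,b\in[2q^2]$. For $i\in[q]$, add an edge of weight $i^2$ from $(j,a,b)$ to $(j+1,a+i,b)$ if $j$ is even, and to $(j+1,a,b+i)$ if $j$ is odd, whenever the head exists. There are at most $8q^6$ edges.

For $a,b\in[q^2]$ and $i,i'\in[q]$, consider the path of $2q$ edges from $(0,a,b)$ whose steps alternate between $i$ and $i'$. By strict convexity, each of these $q^6$ paths is uniquely shortest. An edge lies on at most $q$ of them, since it determines one step size, and the other step size then determines the path. Two of the paths share at most one edge. Otherwise, by uniqueness, they would share two consecutive edges, and these determine the path.

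Let $X$ be the path--edge incidence matrix. Each row of $XX^\top$ has diagonal entry $2q$, at most $2q^2$ entries equal to 1, and zeros elsewhere. So the $q^6$ nonnegative eigenvalues of $XX^\top$ have sum $2q^7$ and sum of squares at most $6q^8$. Let $d$ be the number of eigenvalues that are at least $q$. These sum to at least $q^7$, so Cauchy--Schwarz gives $d\ge q^6/6$.

By Cauchy--Binet, the squares of the $d\times d$ minors of $X$ sum to the $d$-th elementary symmetric function of the eigenvalues, which is at least $q^d$. There are at most $2^{9q^6}\le2^{54d}$ such minors. Hence some submatrix $B$ has $|\det B|\ge(q/2^{54})^{d/2}=d^{\Omega(d)}$.

To impose $x'=Bx$, equate the edges indexing the columns of $B$ with the entries of $x$, and equate all other edges with 0. Then equate the paths indexing the rows of $B$ with the entries of $x'$.
\end{proof}

\paragraph{The program.}
Put $N=d(d^2+1)$. At cost $O(N)$, impose $x_{j+1}=Bx_j$ on vectors of variables $x_0,\dots,x_{d^2}\in\R^d$. The integer solutions form the rank-$d$ lattice
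\[
\Lambda_d=\{(x,Bx,\dots,B^{d^2}x):x\in\Z^d\}\subseteq\Z^N.
\]
Write $\det\Lambda$ for the covolume of a lattice $\Lambda$ in its span. Projection onto the last block does not increase volume, so
\[
\det\Lambda_d\ge|\det B|^{d^2}=N^{\Omega(N)}.
\]
We complete the program with $d-1$ sparse equations and one dense linear form, which are chosen in the analysis.

\subsection{Analysis}

Our aim is to cut $\Lambda_d$ down to rank 1 without reducing its covolume. To avoid losing common factors, we use a theorem of Iwaniec~\cite{Iwa}: there is a constant $C_0$ such that, if an integer has $\omega\ge2$ distinct prime factors, then any $C_0(\omega\log\omega)^2$ consecutive integers include one coprime to it.

\begin{lemma}\label{lem:sieve}
There is a constant $C_1$ with the following property. Let $\Delta\ne0$ and $c_0,\dots,c_j$ be integers with $\gcd(c_1,\dots,c_j,\Delta)=1$. Let $I$ be a set of at least $C_1\log^3(2|\Delta|)$ consecutive integers. Then $c_0+\sum_{i=1}^j\lambda_ic_i$ is coprime to $\Delta$ for some $\lambda_1,\dots,\lambda_j\in I$.
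\end{lemma}

\begin{proof}
Assign each prime $p\mid\Delta$ to the last $i\ge1$ with $p\nmid c_i$, and choose $\lambda_1,\lambda_2,\dots$ in order. Each prime assigned to $i$ forbids one residue class for $\lambda_i$. By the Chinese remainder theorem, we need a fixed shift of $\lambda_i$ to be coprime to the product of these primes. There are at most $\log|\Delta|$ of them, so Iwaniec's theorem gives a choice in $I$. (With at most one prime, two consecutive integers suffice.)
\end{proof}

\begin{lemma}\label{lem:cut}
For large $q$, there are $d-1$ integer linear forms, each with at most $d+1$ nonzero coefficients, all of absolute value at most $3N^6$, whose common kernel in $\Lambda_d$ is a rank-1 lattice $\Lambda_1$ with $\det\Lambda_1\ge\det\Lambda_d$.
\end{lemma}

\begin{proof}
Let $\Lambda\subseteq\Lambda_d$ be the common kernel of the forms chosen so far, and suppose it has rank at least 2. Let $U$ be its real span. It suffices to find a form $\phi$ of the stated kind with $\phi(\Lambda)=\Z$ and $\|\phi|_U\|\ge1$. Indeed, consecutive integer level sets of $\phi$ in $U$ are at distance $1/\|\phi|_U\|$, so then
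\[
\det(\Lambda\cap\ker\phi)=\|\phi|_U\|\cdot\det\Lambda\ge\det\Lambda.
\]

Choose a coordinate function $b$ with $\|b|_U\|\ge N^{-1/2}$. The nonzero spaces $U$ and $U\cap\ker b$ are defined by integer equations with coefficients of absolute value at most $3N^6$. By Cramer's rule, there are $y,y^*\in\Lambda$ with entries of absolute value $N^{O(N)}$ such that $b(y)\ne0$, $b(y^*)=0$, and the entries of $y^*$ have gcd 1. The first $d$ entries of $y^*$ already have gcd 1, since the others are integer combinations of them.

We apply \cref{lem:sieve} twice. Both times $|\Delta|\le N^{O(N)}$, so intervals of length $N^4$ suffice. First, choose a form $a$ in the first $d$ coordinates, with coefficients in $[0,N^4]$, such that $a(y^*)$ is coprime to $2b(y)$. In particular $a(y^*)\ne0$. Second, choose $\lambda\in[N^6,2N^6]$ such that $a(y)+\lambda b(y)$ is coprime to $a(y^*)$.

Put $\phi=a+\lambda b$. Then $\phi(y)$ and $\phi(y^*)=a(y^*)$ are coprime, so $\phi(\Lambda)=\Z$. Also $\|\phi|_U\|\ge N^{11/2}-N^{9/2}\ge1$.
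\end{proof}

Add these $d-1$ equations to the program, at cost $O(d^2\log N)=O(N)$. The real solutions $x\in\R^N$ are now the multiples of a generator $y$ of $\Lambda_1$. The entries of $y$ have gcd 1, and $\|y\|_\infty\ge N^{-1/2}\det\Lambda_1=N^{\Omega(N)}$. It remains to find an input that is small on $y$.

\begin{lemma}
There is $v\in\Z^N$ with $v\cdot y=1$ and $\|v\|_\infty\le4N^7$.
\end{lemma}

\begin{proof}
Take any $v_0\in\Z^N$ with $v_0\cdot y=1$. The coefficient vectors $r_1,\dots,r_{N-1}$ of our equations span $y^\perp$, so $v_0=y/\|y\|_2^2+\sum_i\theta_ir_i$ for some reals $\theta_i$. Then $v=v_0-\sum_i\lfloor\theta_i\rfloor r_i$ has $v\cdot y=1$ and $\|v\|_\infty\le1+N\cdot3N^6$.
\end{proof}

Compute $v\cdot x$ at cost $O(N)$ and take it as the input. As the output, take a coordinate of $x$ at which $|y|$ is largest, negated if necessary. On the solution $x=\lambda y$, the input is $\lambda$ and the output is $\lambda\|y\|_\infty$. So the program has size $O(N)$ and gain $N^{\Omega(N)}$. Since $N=\Theta(q^{18})$, we can choose $q$ so that the size is at most $s$ and $N=\Omega(s)$. This proves \cref{thm:gain}.

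\section{Matching Upper Bounds}\label{sec:upper}

The following theorem gives the upper bound of \cref{thm:main}. For $\eps>1/4$, we use part (b) with $\eps=1/4$.
\upperthm*

Both parts use a standard fact.

\begin{lemma}\label{lem:lp}
Let $Xx\ge b$ be feasible, where $X$ is an integer matrix of full column rank $d$ and $b$ is a zero-one vector. If all minors of $X$ have absolute value at most $\Delta$, there is an integer solution with $\|x\|_\infty\le d\Delta$.
\end{lemma}

\begin{proof}
The polyhedron has a vertex, determined by a nonsingular $d\times d$ submatrix $X_0$. Multiply this vertex by $|\det X_0|\ge1$ and apply Cramer's rule.
\end{proof}

\subsection{Exact Version}

After a small perturbation, we may assume that there is a unique shortest path $P_{uv}$ whenever $u$ reaches $v$. Impose $x(e)\ge1$ for all edges, and
\[
x(P_{ru})+x(u,v)-x(P_{rv})\ge1
\]
whenever $r$ reaches $u$ and the edge $(u,v)$ is not the last edge of $P_{rv}$. A multiple of the perturbed weights is feasible. The left side is identically zero when $(u,v)$ is the last edge of $P_{rv}$. Summing along an arbitrary path from $r$ thus shows that every solution is an exact preserver.

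In a 3-layered graph, each row has $\ell_1$-norm at most 4. All minors are then at most $4^m$, and \cref{lem:lp} gives $2^{O(m)}$.

In general, let $f(j)$ be the largest volume $\|\chi_1\wedge\dots\wedge\chi_i\|$ spanned by the incidence vectors of $i\le j$ shortest paths. The empty family has volume 1. Each row is a signed sum of at most three vectors, each of which is a unit vector or the incidence vector of a shortest path. By multilinearity, all minors are at most $3^mf(m)$. Part (a) therefore follows from the next lemma, which uses the vertex sampling familiar from hopsets~\cite{UY}.

\begin{lemma}
$\log f(m)=O(m\log(2n^2/m))$.
\end{lemma}

\begin{proof}
Fix at most $j$ shortest paths, where $1\le j\le m$. Sample each vertex independently with probability $p=\sqrt{j/6}/n$. Write $\chi_i=\chi_i'+\chi_i''$, where $\chi'_i$ is the subpath between the first and last sampled vertices of the $i$-th path, or zero if it has fewer than two. Let $\ell_i$ be the number of edges in $\chi''_i$.

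We have $\mathbb E\ell_i\le2/p$, and the expected number of ordered pairs of distinct sampled vertices is at most $j/6$. By Markov's inequality, some sample has $\sum_i\ell_i\le6j/p$ and at most $j/2$ such pairs.

Expand the wedge product into at most $2^j$ terms. A nonzero $\chi'_i$ is determined by its endpoints, so a nonzero term has at most $j/2$ factors of the form $\chi'_i$. By Hadamard's inequality and AM--GM, each term has norm at most
\[
f(\lfloor j/2\rfloor)\prod_i\sqrt{1+\ell_i}\le f(\lfloor j/2\rfloor)\,(1+6/p)^{j/2}.
\]
Thus $\log f(j)\le\log f(\lfloor j/2\rfloor)+O(j\log(2n^2/j))$. Iterating from $j=m$ gives the lemma.
\end{proof}

\subsection{Approximate Version}

Part (b) uses no graph structure. We find positive integers $w'$ such that, for all edge sets $P,Q$,
\begin{equation}\label{eq:goal}
w(Q)>(1+\eps)w(P)\quad\Longrightarrow\quad w'(Q)>w'(P).
\end{equation}
In the spirit of Frank and Tardos~\cite{FT}, we preserve the signs of all short integer combinations of a list of numbers. Where few weights have similar magnitude, this gives \eqref{eq:goal} directly. Where many do, we can afford to add powers of 2 to the list, and these fix the leading bits of the weights.

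Let $t=\lceil\log(1/\eps)\rceil+5$ and $\delta=2^{-t}\le\eps/32$. Sort the weights as $w_1\le\dots\le w_m$, let $S_j=w_1+\dots+w_j$, and call $b_i=\lfloor\log w_i\rfloor$ the \emph{scale} of $i$. An integer interval $[b-r,b]$ with $r\ge1$ is \emph{crowded} if at least $r$ indices have their scale in it.

Let $\mathcal B$ be the union of the integer intervals $[b-2r,b]$ over all crowded $[b-r,b]$. Each of these has at most $3r$ points and contains the scales of at least $r$ indices. A minimal subfamily with the same union covers each point at most twice. Hence $|\mathcal B|\le6m$.

Let $x$ list the at most $8m$ numbers $w_i$, $S_j$, and $2^b$ for $b\in\mathcal B$. For every integer vector $c$ with $\|c\|_1\le2t$, require $c\cdot x'\ge1$ if $c\cdot x>0$, and $c\cdot x'\ge0$ if $c\cdot x=0$. A multiple of $x$ is feasible. \Cref{lem:lp} gives an integer solution $x'$ with entries at most $8m(2t)^{8m}=(\log(1/\eps))^{O(m)}$. It preserves the sign of every such $c\cdot x$.

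Call its entries $w'_i$, $S'_j$ and $g_b$, and put $S_0=S'_0=0$. The entries are positive, $S'_j=w'_1+\dots+w'_j$, and $g_{b+1}=2g_b$ whenever $b,b+1\in\mathcal B$.

\begin{lemma}
The weights $w'$ satisfy \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Suppose $w(Q)>(1+\eps)w(P)$, and let $b$ be the largest scale in $P\cup Q$. Then $w(Q)\ge2^b$ and $w(Q)-w(P)\ge16\delta\,w(Q)$.

Let $r\ge2t$ be the least integer such that no $[b-r',b]$ with $r'>r$ is crowded. Let $j$ be the number of indices with scale below $b-r$. For each $r'>r$, fewer than $r'$ indices have scale $b-r'$. So
\[
S_j\le\sum_{r'>2t}r'2^{b-r'+1}=(4t+4)2^{b-2t}\le2^{b-t}\le\delta\,w(Q).
\]
Remove the indices $1,\dots,j$ from $P$ and $Q$ to get $P_1$ and $Q_1$. Then $w(Q_1)-w(P_1)\ge15\delta\,w(Q)$. It suffices to prove $w'(Q_1)-w'(P_1)>S'_j$.
\begin{itemize}
\item Suppose $[b-r,b]$ is not crowded. Then $r=2t$ by minimality, and $|P_1\cup Q_1|<2t$. The inequality $w(Q_1)-w(P_1)-S_j>0$ has at most $2t$ terms after cancellation, so it is preserved.
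\item Suppose $[b-r,b]$ is crowded. Then there is $\gamma>0$ with $g_a=\gamma2^a$ for all $a\in[b-2r,b]$. For $i\in P_1\cup Q_1$, we have $y_i\le w_i<y_i+2^{b_i-t}$, where $y_i$ is a sum of distinct powers $2^a$ with $a\in[b_i-t,b_i]\subseteq[b-2r,b]$. These inequalities have at most $t+3\le2t$ terms, so they are preserved, and $|w'_i-\gamma w_i|\le\gamma\delta w_i$. Likewise $S'_j\le\gamma2^{b-t}\le\gamma\delta\,w(Q)$. Therefore $w'(Q_1)-w'(P_1)\ge13\gamma\delta\,w(Q)>S'_j$.\qedhere
\end{itemize}
\end{proof}

Applying \eqref{eq:goal} with $P$ a shortest path shows that $w'$ is a $(1+\eps)$-stretch preserver. This proves \cref{thm:upper}, and with it \cref{thm:main}.

\appendix
\section{Aspect Ratio in General Graphs}\label{sec:aspect}

In \cref{sec:layer}, the gap-1 condition served only to bound $D_0$ from below. A single cycle can play the same role.
\aspectthm*

\subsection{Construction}

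Take the folded DAG $\bar\Gamma$ from \cref{sec:layer}, with at most $n-4$ vertices and $M=\Omega(n^2)$. Add a source $u$, a middle vertex $y$, and sinks $t,t'$. Add the edges
\[
(z_1,y),\ (y,z_1),\ (u,y),\ (u,z_2),\ (z_2,t),\ (z_1,t')
\]
with weight 1, and the edges $(y,t)$ and $(z_2,t')$ with weight $\beta=3\alpha$.

For the undirected version, take $\alpha=1$ and forget the directions, keeping a single edge $\{z_1,y\}$. Then add the same sufficiently large constant to the weight of every other edge.

\subsection{Analysis}

Let $w'$ be an $\alpha$-stretch preserver of the directed graph. There are no new simple paths between old vertices, so $w'$ restricts to a preserver of $\bar\Gamma$. By \cref{thm:fold} and \cref{lem:double}, $D_M>2^MD_0$. Each of the following four pairs is joined by exactly two simple paths.
\[
\begin{array}{l|c|l|c}
\text{first path}&\text{weight}&\text{second path}&\text{weight}\\\hline
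b_0\to z_1\to y\to t&2+\beta&b_0\to z_2\to t&\beta^8+1\\
u\to z_2\to t&2&u\to y\to t&1+\beta\\
u\to y\to z_1\to t'&3&u\to z_2\to t'&1+\beta\\
c_0\to z_2\to t'&1+\beta&c_0\to z_1\to t'&\beta^2+1
\end{array}
\]
In each row, the second weight exceeds $\alpha$ times the first, so the first path is strictly shorter under $w'$. Adding these four inequalities gives $D_0>w'(z_1,y)+w'(y,z_1)$. Hence
\[
2\max_ew'(e)\ge D_M>2^M\cdot2\min_ew'(e),
\]
and the aspect ratio exceeds $2^M=2^{\Omega(n^2)}$.

In the undirected version, a path from a source to a sink uses at least two of the enlarged edges. It uses exactly two if and only if it is a path of the directed graph. So the intended paths of all comparators, and the four first paths above, are still uniquely shortest. The same inequalities follow.

For directed graphs, the upper bound is \cref{thm:upper}(a). For undirected graphs, we use the symmetrization described in~\cite{BBW}. Perturb the weights so that shortest paths are unique, replace each edge by two opposite arcs, and apply \cref{thm:upper}(a). Give each edge the sum of the new weights of its two arcs. Each shortest path is uniquely shortest in both directions, and therefore also under the sum. This proves \cref{thm:aspect}.

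\end{document}
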